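\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\uv}{\underline{v}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sect}{\mathrm{Sect}}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\nn}{{\frac{n}{n-1}}}

\title[Michael--Simon inequalities with two optimal constants]{Michael--Simon inequalities with two optimal constants under volume noncollapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Impera, Rimoldi and Veronelli proved a Michael--Simon inequality with a lower-order term in manifolds of nonnegative sectional curvature, assuming a lower bound on the volume of balls of one fixed radius. We improve its leading constant in every positive codimension and leave the other terms unchanged. In codimension one and two, both constants of the new inequality are optimal. The proof needs only a lower bound, possibly negative, on an intermediate Ricci curvature. The leading constant remains optimal in codimension at most two under this assumption, which includes Varopoulos' inequality under a negative Ricci lower bound. The method is an ABP argument with a family of costs joining the squared distance to the distance. In high codimension, a randomized ABP argument gives a leading constant independent of the codimension, optimal up to a universal factor and the square root of a logarithm of the volume ratio.
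\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Alexandrov--Bakelman--Pucci (ABP) method became a tool for isoperimetry with X. Cabr\'e's proof of the Euclidean isoperimetric inequality \cite{Cab}. S. Brendle \cite{Br21} extended it to submanifolds and found the sharp constant in the inequality of Michael and Simon \cite{MS} in codimension at most two. In curved ambient spaces the method requires \emph{lower} curvature bounds, whereas the classical approach of Hoffman and Spruck \cite{HS} requires an upper curvature bound and control of the injectivity radius.

Throughout, $n\ge2$, $m\ge0$, and $M$ is a complete connected Riemannian manifold without boundary, of dimension $N=n+m$. We denote by $\Sigma$ a compact $n$-dimensional immersed submanifold, with possibly empty smooth boundary, outer conormal $\nu$ and mean curvature vector $H=\operatorname{tr}II$. If $m=0$, then $\Sigma$ is a domain and $H=0$. The symbols $\nabla$, $\Delta$, $\|\cdot\|_p$ refer to $\Sigma$, and $\overline\nabla$ to $M$. We write $\omega_j$ for the volume of the unit ball of $\R^j$, with $\omega_0=1$, and set
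\[
\cE(h):=\int_\Sigma\sqrt{|\nabla h|^2+h^2|H|^2}+\int_{\partial\Sigma}h,\qquad \uv(r):=\inf_{x\in M}|B_r(x)|.
\]

If $\sect\ge0$, $m\ge2$ and $M$ has asymptotic volume ratio $\mathrm{AVR}$, Brendle \cite{Br23} proved that every positive smooth $h$ satisfies
\begin{equation}\label{e:Brendle}
n\Big(\frac{N\omega_N}{m\,\omega_m}\,\mathrm{AVR}\Big)^{\frac1n}\|h\|_\nn\le\cE(h).
\end{equation}
This is sharp for $m=2$, and it yields a sharp inequality for $m=1$. Intermediate Ricci curvature versions are due to Wang \cite{Wa}, Ma and Wu \cite{MW}, and Kwong, Lee and Ricci \cite{KLR}; the last of these assumes only $\Ric_{n-1}\ge0$. Here $\Ric_j\ge-j\kappa^2$ means that $\sum_{i=1}^j\sect(e_0\wedge e_i)\ge-j\kappa^2$ for all orthonormal $e_0,\dots,e_j$.

Inequality \eqref{e:Brendle} says nothing when $\mathrm{AVR}=0$. For $\sect\ge0$, D. Impera, M. Rimoldi and G. Veronelli \cite[Theorem 1.2]{IRV} obtained the following substitute, valid for every $r>0$:
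\begin{equation}\label{e:IRV}
n\Big(\frac{\uv(r)}{\omega_m r^N}\Big)^{\frac1n}\|h\|_\nn\le\cE(h)+\frac nr\|h\|_1 .
\end{equation}
Their key observation is that the image of the ABP map contains the ball of radius $r$ about a minimum point of the Neumann potential. For $m\geq1$, however, letting $r\to\infty$ in \eqref{e:IRV} does not give back Brendle's constant. That constant comes from thin annuli, and the volume of one ball does not bound the volume of annuli from below. In \cite[Section 4]{IRV} it is recovered only under an additional annular noncollapsing assumption.

We show that no such assumption is needed, and that the better constant costs nothing in the lower-order term. We also weaken the curvature condition. For $\kappa\ge0$ put
\[
\sn(s)=\frac{\sinh(\kappa s)}{\kappa},\qquad \ct=\frac{\sn'}{\sn},\qquad V_\kappa(r)=N\omega_N\int_0^r\sn^{N-1},\qquad \theta(r)=\frac{\uv(r)}{V_\kappa(r)} .
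\]
For $\kappa=0$ these mean $\sn(s)=s$, $\ct(s)=1/s$ and $V_0(r)=\omega_Nr^N$. Define
\[
\alpha_{n,m}=\Big(\frac{\omega_N}{\omega_n\omega_m}\Big)^{\frac1n}\ \text{ if } m\le2,\qquad\quad
\alpha_{n,m}=\Big(\frac mN\Big)^{\frac1n}\ \text{ if } m\ge2 .
\]
The two formulas agree at $m=2$, and $\alpha_{n,m}<1$ whenever $m\ge1$.

\begin{theorem}\label{t:main}
Suppose that $\Ric_{n-1}\ge-(n-1)\kappa^2$ on $M$ and that $\theta=\theta(r)>0$ for some $r>0$. Then every nonnegative Lipschitz function $h$ on $\Sigma$ satisfies
\begin{equation}\label{e:main}
n\Big(\frac{\theta\,\omega_N}{\omega_m}\Big)^{\frac1n}\|h\|_\nn\le\alpha_{n,m}\,\cE(h)+n\ct(r)\,\|h\|_1 .
\end{equation}
In particular, if $m\le2$, then
\begin{equation}\label{e:low}
n(\theta\omega_n)^{\frac1n}\|h\|_\nn\le\cE(h)+\frac{n\ct(r)}{\alpha_{n,m}}\|h\|_1 .
\end{equation}
\end{theorem}

For $\kappa=0$, \eqref{e:main} is precisely \eqref{e:IRV} with $\cE(h)$ multiplied by $\alpha_{n,m}$. As $r\to\infty$ it gives \eqref{e:Brendle} under the hypothesis of \cite{KLR}. For $m=0$ it is Varopoulos' inequality \cite{Va} under $\Ric\ge-(n-1)\kappa^2$. In that case the optimal leading constant was found in \cite{IRV} for $\kappa=0$, while for $\kappa>0$ the constant of \cite[Section 3.2]{IRV} is shown to be sharp only in the limit $r\to0$.

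\begin{theorem}\label{t:opt}
Fix $n\geq 2$, $m\geq 0$ and $r>0$.
\begin{enumerate}
\item Let $\kappa\ge0$ and $\theta_0\in(0,1]$. Suppose that $A\|h\|_\nn\le\cE(h)+B\|h\|_1$ holds, with fixed $A,B\in\R$, for all $M$ with $\sect\ge-\kappa^2$ and $\theta(r)\ge\theta_0$, and for all $\Sigma$ and $h\geq0$. Then $A\le n(\theta_0\omega_n)^{1/n}$.
\item For $\kappa=0$, the coefficient $n/r$ in \eqref{e:main} cannot be replaced by a smaller constant, whatever coefficient is put in front of $\cE(h)$.
\end{enumerate}
\end{theorem}

Thus the leading constant in \eqref{e:low} is optimal for all $\kappa$, $r$ and $\theta$. For $\kappa=0$ and $m\le2$, the two optimal constants hold simultaneously.

As $m\to\infty$, the leading constants in \eqref{e:Brendle}, \eqref{e:IRV} and \eqref{e:main} all decay like $m^{-1/2}$ at a fixed volume ratio. The next result removes this decay.

\begin{theorem}\label{t:free}
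Under the assumptions of Theorem \ref{t:main}, for every $m\ge1$,
\begin{equation}\label{e:free}
\frac{n(\theta\omega_n)^{\frac1n}}{100\sqrt{\log(6/\theta)}}\,\|h\|_\nn\le\cE(h)+7N^2\ct(r)\,\|h\|_1 .
\end{equation}
If $\kappa=0$ and $\mathrm{AVR}>0$, this holds with $\theta=\mathrm{AVR}$ and without the last term.
\end{theorem}

By Theorem \ref{t:opt}, the leading constant in \eqref{e:free} is within the factor $100\sqrt{\log(6/\theta)}$ of the best possible one, for all $n$ and $m$. Constants independent of $m$ are classical in the settings of \cite{MS,HS}. We do not know of an earlier one for the $L^1$ inequality under lower curvature and volume bounds alone, even when $\mathrm{AVR}>0$.

We do not determine the optimal leading constant for $m\ge3$. In Euclidean space, Han and Xu \cite{HX} have found it for $m=3,4$, using a convexity property of the contact set which is not available here. There are also recent $L^2$ inequalities: a sharp Euclidean one in every codimension by Case and Mengesha \cite{CM}, and one by Deng \cite{De} for closed hypersurfaces when $\Ric\ge0$ and $\mathrm{AVR}>0$. These three results are not contained in ours, and they do not concern noncollapsing at a fixed scale.

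The proof of Theorem \ref{t:main} follows the scheme of \cite{Br23} and uses the minimum point as in \cite{IRV}. It has two new ingredients.
\begin{itemize}
\item[a)] The ball about the minimum point is covered for \emph{any} increasing cost $c(d)$ with slope less than one on $[0,r)$. We use a family of costs which, for $\kappa=0$, joins $d^2/2r$ to $d$. The first endpoint is the right choice for $m=0$. The second, which gives an estimate in the spirit of Heintze and Karcher \cite{HK}, is used for $m\ge2$. For hypersurfaces we average over the whole family.
\item[b)] The resulting estimate is inefficient where $h$ is small. We apply it to a truncation $(h-\delta)_+$ and show that, for one specific $\delta$, nothing is lost in either constant.
\end{itemize}
General convex costs are standard in optimal transport \cite{McC}. The factorization of the Jacobian that we use goes back to \cite{CMS}; its version for submanifolds, and its use under a bound on $\Ric_{n-1}$, appear in \cite{KLR} for the quadratic cost. For Theorem \ref{t:free} we use the distances from $n$ random points as coordinates on $\Sigma$. This is a curved substitute for averaging over linear projections, a device used for instance in \cite{FT}.

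Section \ref{s:ABP} contains the ABP estimate. Theorems \ref{t:main} and \ref{t:opt} are proved in Section \ref{s:MS}, and Theorem \ref{t:free} in Section \ref{s:free}. Section \ref{s:appl} records some consequences.

\section{An ABP estimate for a family of costs}\label{s:ABP}

From now on we assume the hypotheses of Theorem \ref{t:main} and write $b=\ct(r)$ and $\alpha=\alpha_{n,m}$. By averaging, $\Ric_j\ge-j\kappa^2$ for $n-1\le j\le N-1$. In particular the Bishop and Bishop--Gromov comparisons apply, and $\theta\le1$.

Define probability measures $\mu_m$ on $(0,1]$ as follows: $\mu_0$ is the Dirac mass at $1$, and
\[
d\mu_1(S)=\frac{S\,dS}{\sqrt{1-S^2}},\qquad d\mu_m(S)=mS^{m-1}\,dS\quad(m\ge2).
\]
Since $\int_0^{\pi/2}\sin^{n+1}=\omega_{n+1}/(2\omega_n)$, in all cases
\begin{equation}\label{e:moment}
\int S^n\,d\mu_m(S)=\alpha^n .
\end{equation}

\begin{proposition}\label{p:ABP}
Let $\Sigma$ be connected, and let $k>0$ and $\lambda$ be smooth functions on $\Sigma$ with $n\int_\Sigma k\lambda\ge\cE(k)$. Then
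\begin{equation}\label{e:ABP}
\frac{\theta\,\omega_N}{\omega_m}\le\int_\Sigma\int\big(b+S\lambda(x)\big)_+^n\,d\mu_m(S)\,dx .
\end{equation}
\end{proposition}

We need two comparison facts. First, let $w(s)=(V_\kappa(s)/\omega_N)^{1/N}$, so that $w(s)=s$ if $\kappa=0$. Then
\begin{equation}\label{e:w}
w^{N-1}w'=\sn^{N-1},\qquad w'\le w\ct,\qquad w\ct\ \text{ is nondecreasing and at least }1 .
\end{equation}
The second property follows from the first and from
\[
w(s)^N\ge\frac{N}{\sn'(s)}\int_0^s\sn^{N-1}\sn'=\frac{\sn(s)^N}{\sn'(s)} .
\]
For the third, $w^N$ and $\ct^{-N}$ vanish at $0$, and the quotient of their derivatives is $(\sn')^{N+1}$, which is nondecreasing and at least $1$.

The second fact concerns Calabi's upper barriers for the distance.

\begin{lemma}\label{l:barrier}
Let $\gamma:[0,s]\to M$, $s>0$, be a unit speed minimizing geodesic from $x\in\Sigma$ to $p$. Let $c$ be increasing on $[0,\infty)$ and smooth near $s$, with $c''(s)\le c'(s)\ct(s)$. For $0<\varepsilon<s$ put
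\[
\psi^\varepsilon=c\big(\varepsilon+d(\cdot,\gamma(s-\varepsilon))\big),\qquad \xi=c'(s)\gamma'(0).
\]
Then $\psi^\varepsilon\ge c(d(\cdot,p))$ with equality at $x$. Moreover $\psi^\varepsilon$ is smooth near $x$, and
\[
\overline\nabla\psi^\varepsilon(x)=-\xi,\qquad \Delta\psi^\varepsilon(x)\le n\,c'(s)\ct(s-\varepsilon)-\langle H,\xi\rangle .
\]
If $p$ is not in the cut locus of $x$, the same holds for $\varepsilon=0$.
\end{lemma}

\begin{proof}
Only the last inequality requires an argument. Let $d_\varepsilon=d(\cdot,\gamma(s-\varepsilon))$. By the index lemma, for $j\ge n-1$ the trace of $\overline\nabla^2d_\varepsilon$ on any $j$-plane orthogonal to $\gamma'(0)$ is at most $j\ct(s-\varepsilon)$.

Choose an orthonormal basis of $T_x\Sigma$ with $e_1,\dots,e_{n-1}\perp\gamma'(0)$. Write $e_n=\cos\phi\,\gamma'(0)+\sin\phi\,e$, where, if $\sin\phi\ne0$, $e$ is a unit vector orthogonal to $\gamma'(0),e_1,\dots,e_{n-1}$. The trace of $\overline\nabla^2d_\varepsilon$ on $T_x\Sigma$ is $\cos^2\phi$ times its trace on $e_1,\dots,e_{n-1}$, plus $\sin^2\phi$ times its trace on $e_1,\dots,e_{n-1},e$. Since $\ct$ is decreasing, we get
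\[
\operatorname{tr}_{T_x\Sigma}\overline\nabla^2\psi^\varepsilon\le c''(s)\cos^2\phi+c'(s)(n-\cos^2\phi)\ct(s-\varepsilon)\le n\,c'(s)\ct(s-\varepsilon).
\]
Finally, $\Delta\psi^\varepsilon=\operatorname{tr}_{T_x\Sigma}\overline\nabla^2\psi^\varepsilon+\langle H,\overline\nabla\psi^\varepsilon\rangle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ABP}]
After subtracting a nonnegative constant from $\lambda$, we may assume $n\int k\lambda=\cE(k)$. Note that $|\nabla k+kH|^2=|\nabla k|^2+k^2|H|^2$. Hence the Neumann problem
\[
\begin{cases}\operatorname{div}(k\nabla u)=nk\lambda-|\nabla k+kH|&\text{in }\Sigma,\\ \partial_\nu u=1&\text{on }\partial\Sigma\end{cases}
\]
is solvable. Its right-hand side is Lipschitz, so $u\in C^2(\Sigma)$. For $y\in T_x^\perp\Sigma$ write $\xi=\xi(x,y)=\nabla u(x)+y$. If $|\xi|\le1$, then
\begin{equation}\label{e:lap}
\Delta u-\langle H,\xi\rangle=n\lambda-\frac{|\nabla k+kH|+\langle\nabla k+kH,\xi\rangle}{k}\le n\lambda .
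\end{equation}

We now choose the cost. Fix $\beta\in[0,\pi/2)$, and for $\rho\in[0,1]$ put
\[
S(\rho)=\sqrt{\cos^2\beta+\rho^2\sin^2\beta},\qquad T(\rho)=\frac{\rho}{S(\rho)} .
\]
Then $T(0)=0$, $T(1)=1$ and $0<T'=S^{-3}\cos^2\beta\le T/\rho$. Let $R=w(r)$. For $s\in[0,r]$ set $\rho=w(s)/R$ and $\tau(s)=T(\rho)$. By \eqref{e:w}, on $(0,r)$ we have
\begin{equation}\label{e:tau}
0<\tau'\le\tau\ct\le\frac bS,\qquad \frac{\sn^{N-1}}{\tau^{N-1}\tau'}=R^N\frac{S^{N-1}}{T'} .
\end{equation}
Extend $\tau$ by $1$ on $[r,\infty)$ and let $c(s)=\int_0^s\tau$.

On the open subset $U=\{(x,y):x\notin\partial\Sigma,\ 0<|\xi|<1\}$ of the normal bundle, define $s=\tau^{-1}(|\xi|)\in(0,r)$ and the $C^1$ map
\[
\Phi(x,y)=\exp_x\big(s\,\xi/|\xi|\big).
\]
The contact set is the relatively closed set
\[
\mathcal A=\big\{(x,y)\in U:\ u(x')+c\big(d(x',\Phi(x,y))\big)\ge u(x)+c(s)\ \text{ for all }x'\in\Sigma\big\}.
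\]
Taking $x'=x$ shows that, on $\mathcal A$, the geodesic defining $\Phi$ is minimizing. Let $\mathcal C=\{\nabla u=0\}$, and let $x_*$ be a minimum point of $u$.

\begin{lemma}\label{l:cover}
$B_r(x_*)\subset\Phi(\mathcal A)\cup\mathcal C$.
\end{lemma}

\begin{proof}
Let $p\in B_r(x_*)$ and let $x$ minimize $u+c(d(\cdot,p))$ on $\Sigma$. As in \cite{IRV}, the inequality $u(x)\ge u(x_*)$ forces $s:=d(x,p)\le d(x_*,p)<r$.

If $s=0$, then $c(d(\cdot,p))$ has zero differential at $x$. The boundary condition excludes $x\in\partial\Sigma$, and so $p=x\in\mathcal C$.

If $s>0$, take $\psi^\varepsilon$ and $\xi$ as in Lemma \ref{l:barrier}. Then $x$ also minimizes $u+\psi^\varepsilon$. Since $|\xi|=\tau(s)<1=\partial_\nu u$, the point $x$ is interior. Hence $\nabla u(x)=\xi^\top$, and $(x,\xi^\perp)$ is a point of $\mathcal A$ with image $p$.
\end{proof}

\begin{lemma}\label{l:jac}
At every $(x,y)\in\mathcal A$, with $\rho=T^{-1}(|\xi|)$,
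\[
|\det D\Phi|\le R^N\,\frac{S(\rho)^{m-1}}{T'(\rho)}\,\big(b+S(\rho)\lambda(x)\big)_+^n .
\]
\end{lemma}

\begin{proof}
Fix $(x,y)\in\mathcal A$ and $0<\varepsilon<s$. Let $\psi^\varepsilon$ be the barrier along the geodesic $\gamma(t)=\exp_x(t\xi/|\xi|)$. For $(x',\zeta)\in TM$ near $(x,\xi)$ put
\[
G(x',\zeta)=\exp_{x'}\Big(\big(\tau^{-1}(|\zeta|)-\varepsilon\big)\frac{\zeta}{|\zeta|}\Big),
\]
and let $\Phi^\varepsilon(x',y')=G(x',\nabla u(x')+y')$. Observe that $G(x',-\overline\nabla\psi^\varepsilon(x'))=\gamma(s-\varepsilon)$ for all $x'$ near $x$.

Extend $y$ to a local normal field which is parallel at $x$ for the normal connection. The field $W=\nabla u+y+\overline\nabla\psi^\varepsilon$ along $\Sigma$ vanishes at $x$. Differentiate $\Phi^\varepsilon$ and subtract the derivative of the constant map just mentioned. For $X\in T_x\Sigma$ and $Y\in T^\perp_x\Sigma$ this gives
\[
D\Phi^\varepsilon(X,Y)=D_\zeta G\,\big(\overline\nabla_XW+Y\big).
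\]
Because $W(x)=0$, we have $(\overline\nabla_XW)^\top=\nabla_X(W^\top)=QX$, where $Q=\nabla^2(u+\psi^\varepsilon)(x)$. Also $Q\ge0$, since $x$ minimizes $u+\psi^\varepsilon$. The map $(X,Y)\mapsto\overline\nabla_XW+Y$ is block triangular, so
\[
|\det D\Phi^\varepsilon|=|\det D_\zeta G|\,\det Q .
\]
Bishop's inequality in polar coordinates bounds the first factor. The arithmetic--geometric mean inequality, Lemma \ref{l:barrier} and \eqref{e:lap} bound the second:
\[
|\det D_\zeta G|\le\frac{\sn(s-\varepsilon)^{N-1}}{\tau(s)^{N-1}\tau'(s)},\qquad \det Q\le\big(\lambda(x)+\tau(s)\ct(s-\varepsilon)\big)_+^n .
\]
Let $\varepsilon\to0$, so that $D\Phi^\varepsilon\to D\Phi$, and use \eqref{e:tau}.
\end{proof}

We combine the two lemmas with the area formula, recalling that $|B_r(x_*)|\ge\theta\omega_NR^N$.

\emph{The case $m=0$.} Take $\beta=0$, so that $|\det D\Phi|\le R^n(b+\lambda)_+^n$ on $\mathcal A$. Almost everywhere on $\mathcal C$ we have $\Delta u=0$, hence $\lambda\ge0$ by \eqref{e:lap}, and hence $R^n(b+\lambda)^n\ge1$ by \eqref{e:w}. Since $\mathcal A$ and $\mathcal C$ are disjoint, \eqref{e:ABP} follows.

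If $m\ge1$, then $\mathcal C$ is negligible in $M$. Put $a=|\nabla u(x)|^2$. In polar coordinates on $T_x^\perp\Sigma$, with $t=|\xi|$, the measure $dy$ becomes $m\omega_m(t^2-a)^{(m-2)/2}\,t\,dt$. Substituting $t=T(\rho)$ and using $ST=\rho$, we obtain
\begin{equation}\label{e:beta}
\frac{\theta\,\omega_N}{\omega_m}\le\int_\Sigma\int_{\{\rho\in(0,1):\,T^2>a\}}\Big(1-\frac a{T^2}\Big)^{\frac{m-2}2}(b+S\lambda)_+^n\;m\rho^{m-1}\,d\rho\,dx .
\end{equation}
This holds for every $\beta\in[0,\pi/2)$, with the same function $u$.

\emph{The case $m\ge2$.} Bound the first factor by $1$ and let $\beta\to\pi/2$. Then $S(\rho)\to\rho$ uniformly, and we get \eqref{e:ABP}.

\emph{The case $m=1$.} We average \eqref{e:beta} with respect to $\frac2\pi\,d\beta$. By Archimedes' theorem, the map
\[
(\rho,\beta)\mapsto\big(\rho,\ \sqrt{1-\rho^2}\cos\beta,\ \sqrt{1-\rho^2}\sin\beta\big)
\]
sends $d\rho\,d\beta$ to the area measure on an octant of $\mathbb S^2$. Write the image point as $(\sin\phi\cos\vartheta,\sin\phi\sin\vartheta,\cos\phi)$ with $\phi,\vartheta\in(0,\pi/2)$. Then $S=\sin\phi$ and $T=\cos\vartheta$, so the variables separate. The averaged inner integral in \eqref{e:beta} equals
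\[
\frac2\pi\int_{\{\cos^2\vartheta>a\}}\frac{\cos\vartheta\,d\vartheta}{\sqrt{1-a-\sin^2\vartheta}}\ \cdot\int_0^{\pi/2}(b+\lambda\sin\phi)_+^n\,\sin\phi\,d\phi .
\]
The first factor is $1$ if $a<1$ and $0$ otherwise. The second is $\int(b+S\lambda)_+^n\,d\mu_1(S)$. This proves \eqref{e:ABP}.
\end{proof}

\section{Michael--Simon type inequalities with optimal constants}\label{s:MS}

\subsection{The truncation argument}
Let $\sigma=S/\alpha$, where $S$ is a random variable with law $\mu_m$. Then $\sigma>0$, and $\E\sigma^n=1$ by \eqref{e:moment}. Hence $\E\sigma^j\le1$ for $1\le j\le n$. Define
\[
\Psi(\eta)=\E(1+\sigma\eta)_+^n,\qquad \delta=1-\E\sigma\in[0,1).
\]
If we had $\Psi(\eta)\le(1+\eta)^n$ for $\eta\ge-1$, Theorem \ref{t:main} would follow at once from Proposition \ref{p:ABP}. This fails for $m\ge1$, since $\Psi(-1)>0$. It does hold after a linear correction.

\begin{lemma}\label{l:Psi}
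For all $\eta\ge-1$ we have $\Psi(\eta)\le(1+\eta)^n-n\delta\eta$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)=(1+t)_+^n-1-nt$. The claim is equivalent to $\E\Lambda(\sigma\eta)\le\Lambda(\eta)$. For $\eta\ge0$ this follows from the binomial formula and $\E\sigma^j\le1$.

For $\eta<0$ consider $F(z)=\Lambda(-\sqrt z)$ on $[0,\infty)$. For $t>0$,
\[
F'(t^2)=\frac n2\cdot\frac{1-(1-t)_+^{n-1}}{t}.
\]
The numerator is positive, concave in $t$, and vanishes at $0$. So $F'$ is positive and nonincreasing. By Jensen's inequality, $\E F(\sigma^2\eta^2)\le F(\eta^2\,\E\sigma^2)\le F(\eta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the triangle inequality in $L^\nn$, we may assume that $\Sigma$ is connected. Put
\begin{equation}\label{e:v0}
v_0=\frac{\theta\,\omega_N}{\omega_m\,b^n}.
\end{equation}
The contrapositive of Proposition \ref{p:ABP}, with $\lambda=b\eta/\alpha$, gives
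\begin{equation}\label{e:dual}
\int_\Sigma\Psi(\eta)<v_0\quad\Longrightarrow\quad\int_\Sigma k\eta\le\frac{\alpha}{nb}\,\cE(k)
\end{equation}
for smooth $\eta$ and smooth $k>0$. Approximation in $W^{1,1}\cap C^0$ extends \eqref{e:dual} to Lipschitz $k\ge0$. Bounded almost everywhere approximation then extends it to bounded measurable $\eta$.

By density, it suffices to prove \eqref{e:main} for a positive smooth $h$ all of whose level sets are negligible, for instance a Morse function. The function
\[
t\longmapsto\int_{\{th>\delta\}}\Psi\big((th)^{\frac1{n-1}}-1\big)
\]
is then continuous on $(0,\infty)$ and tends to $\infty$ with $t$. It tends to $0$ as $t\to0$: this is clear if $\delta>0$, while if $\delta=0$ then $\sigma=1$ and $\Psi(-1)=0$. Fix $v\in(0,v_0)$. After multiplying $h$ by a constant, we may assume that
\[
\int_D\Psi(f-1)=v,\qquad\text{where } f=h^{\frac1{n-1}}\text{ and } D=\{h>\delta\}.
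\]

Let $k=(h-\delta)_+$, so that $\cE(k)\le\cE(h)$. Let $\eta=f-1$ on $D$ and $\eta=-L$ elsewhere. Since $\sigma>0$, we have $\Psi(-L)\to0$ as $L\to\infty$, so \eqref{e:dual} applies for large $L$. On $D$, Lemma \ref{l:Psi} gives
\[
k\eta=f^n-h-\delta\eta\ \ge\ \frac1n\Psi(\eta)+\frac{n-1}nf^n-h .
\]
Off $D$ we have $k=0$, and also $\frac{n-1}nf^n-h\le0$ because $h\le1$ there. Therefore
\[
\frac\alpha{nb}\,\cE(h)\ \ge\ \frac vn+\frac{n-1}n\int_\Sigma h^\nn-\int_\Sigma h\ \ge\ v^{\frac1n}\|h\|_\nn-\|h\|_1,
\]
by Young's inequality. The inequality between the outer terms is homogeneous in $h$. Letting $v\to v_0$ and multiplying by $nb$ gives \eqref{e:main}.
\end{proof}

\subsection{Optimality of the constants}
Smoothed cones were used in \cite{IRV} for $m=\kappa=0$. Here we use a cone angle along a subspace of codimension two.

\begin{proof}[Proof of Theorem \ref{t:opt}]
(1) Let $\mathbb H^j$ be the simply connected space form of curvature $-\kappa^2$. In Fermi coordinates about $\mathbb H^{N-2}$, the space $\mathbb H^N$ is $\R^2\times\mathbb H^{N-2}$ with the metric
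\[
g_0=dt^2+\sn(t)^2d\vartheta^2+\sn'(t)^2g_{\mathbb H^{N-2}} .
\]
Choose a smooth concave $F$ on $[0,\infty)$ with $F(x)=x$ near $0$ and $F'=\theta_0$ on $[1,\infty)$, and set $F_\varepsilon(x)=\varepsilon F(x/\varepsilon)$. Then
\[
\theta_0x\le F_\varepsilon(x)\le x,\qquad xF_\varepsilon'(x)\le F_\varepsilon(x),\qquad \lim_{\varepsilon\to0}F_\varepsilon(x)=\theta_0x .
\]
Let $g_\varepsilon$ be the smooth complete metric obtained from $g_0$ by replacing $\sn^2d\vartheta^2$ with $\varphi^2d\vartheta^2$, where $\varphi=F_\varepsilon\circ\sn$. Its curvature operator is diagonal, with eigenvalues among
\[
-\kappa^2,\qquad-\kappa^2\,\frac{\sn\cdot F_\varepsilon'(\sn)}{\varphi},\qquad-\kappa^2\,\frac{\sn\cdot F'_\varepsilon(\sn)}{\varphi}-\frac{(\sn')^2F_\varepsilon''(\sn)}{\varphi}.
\]
Hence $\sect\ge-\kappa^2$. Since $g_\varepsilon\le g_0$ and $d\mathrm{vol}_{g_\varepsilon}\ge\theta_0\,d\mathrm{vol}_{g_0}$, we also have $\theta(r)\ge\theta_0$.

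The submanifold $\R^2\times\mathbb H^{n-2}$ is the fixed set of an isometry of $g_\varepsilon$, so it is totally geodesic. Let $\Sigma$ be a $g_0$-ball of radius $\ell$ in it, centered on $\{t=0\}$. Both $\Sigma$ and $\partial\Sigma$ are invariant under rotations in $\vartheta$. Their $g_\varepsilon$-measures therefore converge to $\theta_0$ times their $g_0$-measures. Take $h=1$, let $\varepsilon\to0$, and then let $\ell\to0$. We obtain $A(\theta_0\omega_n)^{(n-1)/n}\le n\theta_0\omega_n$.

(2) Let $\mathbb T$ be a flat $n$-torus of diameter $\varepsilon<r$. Take $M=\mathbb T\times\R^m$, $\Sigma=\mathbb T\times\{0\}$ and $h=1$. Then $\cE(h)=0$ and $\uv(r)\ge|\mathbb T|\,\omega_m(r-\varepsilon)^m$. So the left-hand side of \eqref{e:main} is at least $\frac nr(1-\varepsilon/r)^{m/n}\|h\|_1$. Let $\varepsilon\to0$.
\end{proof}

\section{A leading constant independent of the codimension}\label{s:free}

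In this section $m\ge1$ and $c(s)=\int_0^sw$. By \eqref{e:w}, Lemma \ref{l:barrier} applies to this cost. For $p\in M\setminus\Sigma$ put
\[
\psi_p=c(d(\cdot,p)),\qquad q_p=(w\ct)(d(\cdot,p)),\qquad \xi_p=-\overline\nabla\psi_p,
\]
the last being defined off the cut locus of $p$. Call $p\in M\setminus\Sigma$ \emph{generic} if its cut locus meets $\Sigma$ and $\partial\Sigma$ in sets that are negligible for their respective measures. By Fubini's theorem and the symmetry of the cut relation, almost every point of $M$ is generic.

\subsection{An ABP estimate with an $n$-dimensional target}

\begin{proposition}\label{p:points}
Let $p_1,\dots,p_n$ be generic and let $J=|\xi_{p_1}^\top\wedge\dots\wedge\xi_{p_n}^\top|$. Let $k\ge0$ be Lipschitz on $\Sigma$, and let $f\ge0$ be continuous with $\int_\Sigma f^n\le1$. Then
\begin{equation}\label{e:points}
n\int_\Sigma kfJ^{\frac1n}\le\sum_{i=1}^n\Big(\int_\Sigma|\langle\xi_{p_i},\nabla k+kH\rangle|+\int_{\partial\Sigma}k\,|\langle\xi_{p_i},\nu\rangle|+n\int_\Sigma k\,q_{p_i}\Big).
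\end{equation}
\end{proposition}

\begin{proof}
By additivity and approximation, we may assume that $\Sigma$ is connected, that $k$ is smooth and positive, and that $\int f^n<1$. Let $\Xi_i(x)$ be the set of vectors $w(d(x,p_i))\gamma'(0)$, where $\gamma$ ranges over the unit speed minimizing geodesics from $x$ to $p_i$. The functions
\[
P=\sum_i\Big(\max_{\xi\in\Xi_i}|\langle\xi,\nabla k+kH\rangle|+nk\,q_{p_i}\Big),\qquad P_\partial=\sum_i\max_{\xi\in\Xi_i}|\langle\xi,\nu\rangle|
\]
are bounded and upper semicontinuous. The right-hand side of \eqref{e:points} equals $\int_\Sigma P+\int_{\partial\Sigma}kP_\partial$. Let $O$ be the open set of interior points of $\Sigma$ which lie outside the $n$ cut loci and at which $J>0$.

Suppose that \eqref{e:points} fails. Then there are $g\in C_c^\infty(O)$ with $0\le g\le fJ^{1/n}$, and smooth functions $\widetilde P>P$ and $\widetilde P_\partial>P_\partial$, such that $n\int_\Sigma kg=\int_\Sigma\widetilde P+\int_{\partial\Sigma}k\widetilde P_\partial$. Hence there is a smooth solution of
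\[
\operatorname{div}(k\nabla u)=nkg-\widetilde P\ \text{ in }\Sigma,\qquad\partial_\nu u=\widetilde P_\partial\ \text{ on }\partial\Sigma .
\]
Given $t\in(0,1)^n$, let $x$ minimize $u+\sum t_i\psi_{p_i}$. It also minimizes $u+\sum t_i\psi_i^\varepsilon$, where the $\psi_i^\varepsilon$ are barriers from Lemma \ref{l:barrier}, with $-\overline\nabla\psi_i^\varepsilon(x)=\xi_i\in\Xi_i(x)$. Since $\widetilde P_\partial>P_\partial$, the point $x$ is interior, and $\nabla u(x)=\sum t_i\xi_i^\top$. The second derivative test gives, as $\varepsilon\to0$,
\begin{equation}\label{e:test}
0\le\Delta u+\sum_it_i\big(nq_{p_i}-\langle H,\xi_i\rangle\big)\le ng-\frac{\widetilde P-P}{k}<ng\qquad\text{at }x.
\end{equation}
In particular $x\in O$.

Define a smooth map $\mathbf t:O\to\R^n$ by $\nabla u+\sum\mathbf t_i\nabla\psi_{p_i}=0$. Then $\mathbf t(x)=t$. Differentiating at $x$ gives
\[
\sum_id\mathbf t_i\otimes\xi_i^\top=\nabla^2u+\sum_it_i\nabla^2\psi_{p_i}.
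\]
The right-hand side is positive semidefinite. By Lemma \ref{l:barrier} and \eqref{e:test}, its trace is at most $ng$. Thus $J|\det D\mathbf t|\le g^n\le f^nJ$ at $x$. So the image under $\mathbf t$ of the set $\{|\det D\mathbf t|\le f^n\}$ contains $(0,1)^n$. The area formula yields $1\le\int f^n$, a contradiction.
\end{proof}

\subsection{Averaging over the points}
We use the following form of Busemann's random simplex inequality. It is the special case of the Paouris--Pivovarov theorem \cite[Theorem 1.1]{PP} for the volume of the image of $[-1,1]^n$.

\emph{Let $X_1,\dots,X_n$ be independent random vectors in $\R^n$ with densities bounded by $K$. Let $U_1,\dots,U_n$ be independent and uniform in the unit ball. Then $|\det(X_1,\dots,X_n)|$ stochastically dominates $(\omega_nK)^{-1}|\det(U_1,\dots,U_n)|$.}

\begin{lemma}\label{l:random}
Let $\xi_1,\dots,\xi_n$ be independent random vectors in $\R^N$. Suppose that their laws are bounded by $e/\theta$ times the uniform probability on the centered ball of radius $R_1$, and put $R_2=R_1/\sqrt{N+2}$. Then, for every unit vector $v$ and every orthogonal projection $\Pi$ of rank $n$,
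\[
\E|\langle\xi_i,v\rangle|\le R_2\sqrt{2\log(6/\theta)},\qquad \E|\Pi\xi_1\wedge\dots\wedge\Pi\xi_n|^{\frac1n}\ge\frac{\sqrt n\,\theta^{1/n}}{16}\,R_2 .
\]
\end{lemma}

\begin{proof}
A coordinate of a uniform point in the unit ball of $\R^N$ has $2j$-th moment
\[
\frac{(2j-1)!!}{(N+2)(N+4)\cdots(N+2j)}\le\frac{(2j-1)!!}{(N+2)^j}.
\]
Hence, for $t>0$,
\[
\exp\big(t\,\E|\langle\xi_i,v\rangle|\big)\le2\,\E\cosh\big(t\langle\xi_i,v\rangle\big)\le\frac6\theta\exp\big(t^2R_2^2/2\big).
\]
Optimizing in $t$ proves the first bound.

For the second, recall that $\log x-1/x\le(\log\Gamma)'(x)\le\log x$. The upper bound gives $\omega_m/\omega_N\le((N+2)/2\pi)^{n/2}$. So each $\Pi\xi_i$ has density at most
\[
K=\frac e\theta\,(2\pi R_2^2)^{-n/2}.
\]
Since $\omega_n\le(2\pi e/n)^{n/2}$ and $n\ge2$, we get $(\omega_nK)^{-1/n}\ge e^{-1}\sqrt n\,\theta^{1/n}R_2$.

By Gram--Schmidt, $\det(U_1,\dots,U_n)^2$ is a product of variables with laws $\mathrm{Beta}(\frac j2,\frac{n+2-j}2)$, for $1\le j\le n$. The logarithm of the $j$-th factor has mean
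\[
(\log\Gamma)'\big(\tfrac j2\big)-(\log\Gamma)'\big(\tfrac n2+1\big)\ge\log\frac jn-\frac2j-\frac2n .
\]
Using $n!\ge(n/e)^n$, we obtain
\[
\frac1n\,\E\log|\det(U_1,\dots,U_n)|\ge-\frac12-\frac1n\Big(1+\sum_{j=1}^n\frac1j\Big)\ge-\frac74 .
\]
The stochastic domination, Jensen's inequality and $e^{11/4}<16$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Let $\ell=1/(Nb)$ and $R_1=w(r+\ell)$. By \eqref{e:w}, $(\log w)'\le b$ on $[r,\infty)$, so $\omega_NR_1^N\le eV_\kappa(r)$.

Fix $z\in M$, and first consider a Lipschitz function $k\ge0$, $k\not\equiv0$, supported in $\{d(\cdot,z)\le\ell\}$. Choose $p_1,\dots,p_n$ independently and uniformly in $B_r(z)$. Let $x$ be in the support of $k$. In polar coordinates $p=\exp_x(sv)$ we have $\xi_p(x)=w(s)v$, and by Bishop's inequality
\[
d\mathrm{vol}(p)\le\sn(s)^{N-1}ds\,dv=w^{N-1}dw\,dv .
\]
Thus $\xi_{p_i}(x)$ takes values in the ball of radius $R_1$, with density at most $1/\uv(r)\le e/(\theta\omega_NR_1^N)$. So Lemma \ref{l:random} applies in $T_xM$. Moreover $q_{p_i}(x)\le R_1b$ by \eqref{e:w}.

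Take $f=(k/\|k\|_\nn)^{1/(n-1)}$ in \eqref{e:points}, take expectations, and divide by $nR_2\sqrt{2\log(6/\theta)}$. This gives
\begin{equation}\label{e:local}
\frac{\sqrt n\,\theta^{1/n}}{16\sqrt{2\log(6/\theta)}}\,\|k\|_\nn\le\cE(k)+n\sqrt{N+2}\;b\,\|k\|_1 .
\end{equation}

To remove the condition on the support, define
\[
Z(x)=\int_M(\ell-d(x,z))_+\,dz=\int_0^\ell|B_s(x)|\,ds,\qquad\chi_z(x)=\frac{(\ell-d(x,z))_+}{Z(x)} .
\]
Then $\int_M\chi_z\,dz=1$. Since $\kappa\ell\le1/N$, we have $(\sn(\ell)/\ell)^{N-1}\le2$. The Bishop--Gromov inequality therefore gives $|B_s(x)|\ge\frac12(s/\ell)^N|B_\ell(x)|$ for $s\le\ell$. Also $|\nabla Z|\le|B_\ell(x)|$ almost everywhere on $\Sigma$. Hence
\[
\int_M|\nabla\chi_z|(x)\,dz\le\frac{2|B_\ell(x)|}{Z(x)}\le4N(N+1)\,b .
\]
It follows that
\[
\|h\|_\nn\le\int_M\|h\chi_z\|_\nn\,dz,\qquad\int_M\cE(h\chi_z)\,dz\le\cE(h)+4N(N+1)\,b\,\|h\|_1 .
\]
Apply \eqref{e:local} to $k=h\chi_z$ and integrate in $z$. This yields \eqref{e:free}, because $n\omega_n^{1/n}\le\sqrt{2\pi en}$, $32\sqrt{\pi e}<100$, and $n\sqrt{N+2}+4N(N+1)\le7N^2$ for $N\ge3$. For the last assertion, note that $\theta(r)\to\mathrm{AVR}$ and $\ct(r)\to0$ as $r\to\infty$ when $\kappa=0$.
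\end{proof}

\section{Isoperimetric and spectral consequences}\label{s:appl}

Let $v_0$ be as in \eqref{e:v0}. For $\kappa=0$ it equals $\uv(r)/(\omega_mr^m)$.

\begin{corollary}
Under the assumptions of Theorem \ref{t:main}, let $m\le2$. Then
\[
|\partial\Sigma|+\int_\Sigma|H|\ \ge\ n(\theta\omega_n)^{\frac1n}\,|\Sigma|^{\frac{n-1}n}\Big(1-\Big(\frac{|\Sigma|}{v_0}\Big)^{\frac1n}\Big).
\]
If moreover $\Sigma$ is minimal and $|\Sigma|<v_0$, then its first Dirichlet eigenvalue satisfies
\[
\lambda_1(\Sigma)\ge\lambda_1(\mathbb B^n)\Big(\frac{\theta\omega_n}{|\Sigma|}\Big)^{\frac2n}\Big(1-\Big(\frac{|\Sigma|}{v_0}\Big)^{\frac1n}\Big)^2,
\]
where $\mathbb B^n$ is the Euclidean unit ball.
\end{corollary}

\begin{proof}
The first inequality is \eqref{e:low} with $h=1$. In the minimal case it shows that every smooth domain in $\Sigma$ satisfies the Euclidean isoperimetric inequality up to the factor $\theta^{1/n}(1-(|\Sigma|/v_0)^{1/n})$. The Faber--Krahn symmetrization argument \cite[Chapter IV]{Ch} then gives the Euclidean eigenvalue bound up to the square of that factor.
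\end{proof}

\begin{corollary}
Suppose that $\Ric_{n-1}\ge0$ and that $\uv(r)\ge r^m\mathcal V(r)$ for all $r>0$, where $\mathcal V$ is an increasing bijection of $(0,\infty)$. If $\Sigma$ is minimal, then for every $C>1$
\[
|\partial\Sigma|\ge\frac{n(C-1)}{\alpha_{n,m}}\cdot\frac{|\Sigma|}{\mathcal V^{-1}(C^n\omega_m|\Sigma|)} .
\]
\end{corollary}

\begin{proof}
Apply \eqref{e:main} with $\kappa=0$, $h=1$ and $r=\mathcal V^{-1}(C^n\omega_m|\Sigma|)$.
\end{proof}

For $C=2$ this improves the isoperimetric inequality of \cite[Section 6]{IRV} by the factor $1/\alpha_{n,m}$. If $\mathcal V(r)=\mathrm{AVR}\,\omega_Nr^n$ and $m\le2$, the limit $C\to\infty$ is Brendle's sharp isoperimetric inequality.

\end{document}
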